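# Closed-form states of position-dependent mass particles in hyperbolic potentials: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all closed-form (Liouvillian) bound states of the position-dependent mass (PDM) Schrödinger equation with mass $m_0\,\mathrm{sech}^2x$, BenDaniel–Duke ordering and potentials $-V_0\sinh^px/\cosh^qx$, for even $p=-2,0,\dots,q$ and every even $q\ge2$. They occur only for $(p,q)=(0,2),(2,2),(0,4),(4,4)$, at explicit couplings, and are all elementary. The non-existence for $p\geq 0$, $q\ge6$ extends to every von Roos ordering outside two exceptional sets, both of which do contain solvable cases. For a constant mass, no member with $p\ge0$, $q\ge8$ has a closed-form bound state. The main tool is a 2-adic estimate that excludes polynomial solutions of all degrees at once.

## I. Introduction

Few Schrödinger equations can be solved in finite terms. Once the mass depends on position, as in effective models of semiconductor heterostructures [5, 6], even simple potentials lead beyond the hypergeometric equation. The solutions are then infinite series, and explicit energies are usually obtained only when a series terminates.

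Here we consider the family

$$V_{p,q}(x)=-V_0\,\frac{\sinh^px}{\cosh^qx},\qquad p=-2,0,\dots,q,\quad q\text{ even}.\tag{1}$$

Downing [2] studied it for a constant mass and $q\le6$, and found terminating solutions for $(p,q)=(4,6)$. Hall and Saad [4] developed these solutions within the subfamily $p=q-2$.

Christiansen and Cunha [1] introduced the solitonic mass $m_0\,\mathrm{sech}^2x$. They solved $q=0$ with hypergeometric polynomials and expressed the cases $(0,2)$ and $(2,4)$ through confluent Heun series. They could not truncate the $(2,4)$ series, and computed its levels numerically. In Ref. [3] they gave Heun series for general combinations of $\mathrm{sech}^2x$ and $\mathrm{sech}^4x$, and for two sixth-order potentials at zero energy. These works do not decide which members of the family have closed-form states.

The natural framework for that question is differential Galois theory. Kovacic's algorithm [11] settles it for any single equation, and has been applied to many potentials [12, 13]. With $V_0$ and $E$ free, however, the algorithm asks for a polynomial of unbounded degree, so it leaves infinitely many algebraic systems to examine.

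In the present work we remove this difficulty by measuring the coefficients with the 2-adic absolute value. The resulting estimate does not depend on the degree. It leads to the full list of closed-form bound states of the model of Ref. [1]. It also applies to other operator orderings and to the constant-mass problem.

In Sec. II we bring all these problems to one normal form and prove two lemmas about it. In Sec. III we state the results and go through the family case by case. Section IV contains final remarks.

## II. The PDM Schrödinger equation

### A. The kinetic operator

We set $\hbar^2/2m_0=1$ and take the width of the potential as the unit of length. The von Roos operator [5] is

$$T=-\tfrac12\left(m^\alpha\,\partial_x\, m^\beta\,\partial_x\, m^\gamma+m^\gamma\,\partial_x\, m^\beta\,\partial_x\, m^\alpha\right),\qquad\alpha+\beta+\gamma=-1 .$$

For $m=\mathrm{sech}^2x$, expanding the derivatives gives

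$$T=-\partial_x\cosh^2\!x\,\partial_x+(\mu^2-1)\sinh^2x+\alpha+\gamma,\qquad \mu^2=(1+2\alpha)(1+2\gamma).\tag{2}$$

The BenDaniel–Duke (BDD) operator [6], used in Ref. [1], has $\alpha=\gamma=0$ and $\mu^2=1$. The Zhu–Kroemer [7] and Li–Kuhn [8] orderings have $\mu^2=0$, and the Gora–Williams ordering [9] has $\mu^2=-1$.

### B. The potentials

Let $t=\tanh x$, $a=p/2$ and $k=(q-p)/2$, so that $V_{p,q}=-V_0\,t^{2a}(1-t^2)^k$. We always assume $V_0\neq0$. For both the solitonic and the constant mass, the Schrödinger equation becomes

$$u''=ru,\qquad r=\lambda^2R+\frac{A}{t^2-1}+\frac{B}{(t^2-1)^2},\qquad R=t^{2a}(t^2-1)^b .\tag{3}$$

Primes denote $d/dt$. The parameters, together with $d=a+b$, are as follows.

| mass | $u$ | $b$ | $\lambda^2$ | $A$ | $B$ | $d$ |
|---|---|---|---|---|---|---|
| $\mathrm{sech}^2x$ | $\psi$ | $k-1$ | $(-1)^kV_0$ | $E+\mu^2-1-\alpha-\gamma$ | $\mu^2-1$ | $q/2-1$ |
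| $1$ | $\psi\,\mathrm{sech}\,x$ | $k-2$ | $(-1)^{k+1}V_0$ | $0$ | $-E-1$ | $q/2-2$ |

For a constant mass we define $\mu^2=V_{p,q}(\infty)-E$. In both rows the exponents at $t=\pm1$ are then $(1\pm\mu)/2$. Also $B=\mu^2-1$, except that $B=\mu^2-1-\lambda^2$ when $b=-2$.

For the BDD operator the exponents are $0$ and $1$, and $dx=dt/(1-t^2)$. Thus for $p\ge0$ the bound states are the solutions vanishing at $t=\pm1$. For $p=-2$ we follow Ref. [1]: we take $V_0\le\frac14$, and require $\psi(t=1)=0$ and $\psi\sim t^s$ as $t\to0^+$, where $s=\frac12+\sqrt{\frac14-V_0}$.

### C. Closed-form solutions

We say that a function has *closed form* if it is Liouvillian, that is, obtained from rational functions of $t$ by finitely many algebraic operations, exponentials and integrals. This includes all elementary functions of $x$, and hence all terminating series with elementary prefactors.

We use the following theorem [11]. If $u''=ru$ with rational $r$ has a nonzero Liouvillian solution, then either all its solutions are algebraic, or the Riccati equation

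$$y'+y^2=r\tag{4}$$

has a solution that is rational or quadratic over $\mathbb C(t)$. We only consider $d\ge0$. Infinity is then an irregular singular point, so the first alternative does not occur.

At infinity, Eq. (4) has exactly two Puiseux series solutions. Indeed, the leading term must be $\pm\lambda t^d$, and each later coefficient is fixed recursively. The two series are

$$y_\pm=\pm\lambda t^d\sum_{j\ge0}c_jt^{-2j}-\frac a{2t}-\frac{bt}{2(t^2-1)}+O(t^{-d-2}),\qquad c_j=(-1)^j\binom{b/2}{j}.\tag{5}$$

To see this, note that the displayed terms are $\pm\lambda\sqrt R-R'/4R$, which solves Eq. (4) up to $O(t^{-2})$.

The symmetry $y(t)\mapsto-y(-t)$ fixes each series if $d$ is odd and exchanges them if $d$ is even. For odd $d$ we write

$$d=2\ell-1,\qquad L=\lambda c_\ell .$$

The coefficient of $1/t$ in $y_\pm$ is $\pm L-d/2$ for odd $d$, and $-d/2$ for even $d$.

**Lemma 1.** *Let $a\ge0$, $b\ge-2$ and $d\ge0$. If Eq. (3) has a nonzero closed-form solution, then one of the following holds for suitable signs of $\lambda$ and $\mu$. Here $\epsilon\in\{0,1\}$, $P$ is a monic polynomial of degree $n$, and $N=2n+\epsilon$.*

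*(I) $d$ is odd, and there is a solution*

$$w=t^\epsilon(t^2-1)^\kappa e^{Q(t)}P(t^2),\qquad 2\kappa=1+\mu,\qquad 2\kappa+N=L-\frac d2,\tag{6}$$

*where $Q'$ is the polynomial part of $\lambda\sqrt R$.*

*(II) There are two solutions $w_\pm$, with logarithmic derivatives $y_\pm=(F'\pm2\lambda)/2F$, whose product is*

$$F=t^\epsilon(t^2-1)^{1-\mu}P(t^2),\qquad P(1)\ne0,\qquad 2\mu=d+2+N.\tag{7}$$

*Proof.* Suppose that Eq. (4) has a rational solution and that $d$ is odd. We may take this solution to be $y_+$, which is an odd function. Its finite poles are simple. The residues equal $1$ at ordinary points, and equal one and the same exponent $\kappa$ at $t=\pm1$. Integration gives Eq. (6), whose last relation compares the coefficients of $1/t$.

In the remaining cases $y_+$ and $y_-$ are either both rational or conjugate quadratic functions. By the Wronskian identity, $F=2\lambda/(y_+-y_-)$ is a product of two solutions $w_\pm$. Its square is rational and even, and $F\sim t^{-d}$ at infinity.

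Since $F$ is holomorphic away from $\pm1$, it equals $(t^2-1)^e$ times a polynomial of definite parity that does not vanish at $\pm1$. If $N$ is the degree of this polynomial, then $2e+N=-d$, so $e\le0$. Like every product of two solutions, $F$ satisfies

$$F'''=4rF'+2r'F,\tag{8}$$

whose exponents at $\pm1$ are $1$ and $1\pm\mu$. Hence $e=1-\mu$ for one sign of $\mu$. ∎

The use of the product $F$ is a classical device of Hermite and Lindemann [14].

### D. A 2-adic obstruction

Fix any extension $|\cdot|_2$ to $\mathbb C$ of the 2-adic absolute value on $\mathbb Q$. It is ultrametric, $|2|_2=\frac12$, and odd integers have absolute value $1$.

Put $\xi=t^2$ and $\theta=\xi\,d/d\xi$. The Gauss norm

$$\Big\|\sum_j f_j\xi^j\Big\|_\rho=\max_j|f_j|_2\,\rho^j$$

is multiplicative and ultrametric, and so extends to rational functions. We need two standard facts from the theory of $p$-adic differential equations [15].

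1. We have $\|\theta f\|_\rho\le\|f\|_\rho$. For polynomials this holds because integers have absolute value at most $1$. For quotients it follows from the additivity of $\theta f/f$.
2. Let $\rho>1$, so that $\|\xi-1\|_\rho=\rho$. If $f$ has no finite pole other than $\xi=1$, then each coefficient of its Laurent series at infinity obeys $|f_j|_2\,\rho^j\le\|f\|_\rho$. This holds because powers of $1/(\xi-1)$ expand with integer coefficients.

The first fact gives $\|\theta P/P\|_\rho\le1$ whatever the degree of $P$.

**Lemma 2.** *Let $a\ge0$, $b\ge-2$ and $d=2\ell-1\ge3$. If Eq. (3) has a solution of the form (6), then $|\mu|_2=2$ and $|A|_2=4$.*

*Proof.* Write $tw'/w=Y+2H$, where

$$Y=\lambda\sum_{j=0}^{\ell-1}c_j\xi^{\ell-j}+\epsilon+2\kappa+\frac{2\kappa}{\xi-1},\qquad H=\frac{\theta P}{P}=n+\frac\sigma\xi+\cdots$$

and $\sigma$ is the sum of the roots of $P$.

Since $\ell\ge2$, Eq. (5) determines the coefficient of $1/\xi$ in $tw'/w$. It gives $2\kappa+2\sigma=\lambda c_{\ell+1}-b/2$. We eliminate $\kappa$ by Eq. (6) and use $(\ell+1)c_{\ell+1}=(\ell-b/2)c_\ell$, obtaining

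$$\sigma=-\frac{(b+2)L}{4(\ell+1)}+\frac N2+\frac a4 .\tag{9}$$

Next we bound $\sigma$. The Riccati equation reads

$$Z:=\tfrac14\left(\xi r-Y^2+Y-2\theta Y\right)=\left(Y-\tfrac12\right)H+H^2+\theta H.\tag{10}$$

The first expression shows that the only possible finite pole of $Z$ is $\xi=1$. By Eq. (6), $\epsilon+2\kappa-\frac12=L-2n-\ell$, and so $|2\kappa|_2\le\max(2,|L|_2)$. Therefore, for $\rho\ge2$,

$$\left\|Y-\tfrac12\right\|_\rho\le K_\rho:=\max\Big\{1,\ \max_{0\le j\le\ell}|\lambda c_j|_2\,\rho^{\ell-j}\Big\}.$$

The second expression in Eq. (10) now gives $\|Z\|_\rho\le K_\rho$. The function $Z-n(Y-\frac12)$ obeys the same bound, and its coefficient of $\xi^{\ell-1}$ is $\lambda\sigma$. Hence

$$|\lambda\sigma|_2\,\rho^{\ell-1}\le K_\rho\qquad(\rho\ge2).\tag{11}$$

We claim that $K_2=1$.

*Odd $b$.* Here $a$ is even and $|c_j|_2=2^j/|j!|_2$. Thus $|c_j|_2\le4^j$ and $|c_{j+1}|_2\ge2|c_j|_2$. Suppose that $|L|_2>1$. Then $K_4=|\lambda|_2\,4^\ell$, and Eq. (11) gives $|\sigma|_2\le4$. But the first term of Eq. (9) dominates, so $|\sigma|_2\ge4|L|_2>4$. Hence $|L|_2\le1$, and the growth of $|c_j|_2$ gives $K_2=1$.

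*Even $b$.* Here $a$ is odd and the $c_j$ are integers. Moreover $(b+2)L=0$, because $c_\ell=0$ when $0\le b\le2\ell-2$. Equation (9) gives $|\sigma|_2=4$. At $\rho=2$, Eq. (11) reads $2\cdot2^\ell|\lambda|_2\le\max(1,2^\ell|\lambda|_2)$. So $2^\ell|\lambda|_2<1$, and again $K_2=1$.

In particular $|L|_2\le1$. Since $\mu=L-N-\ell-\frac12$, we get $|\mu|_2=2$.

Finally, put $Y_0=\epsilon+2\kappa$. The constant term of $4Z$ at infinity is

$$A+\nu\lambda^2-Y_0(Y_0-1)-4\kappa\lambda\sum_{j<\ell}c_j ,$$

where $\nu$ is an integer. It has absolute value at most $\frac14$, because $\|Z\|_2\le1$ at $\rho=2$. The second and fourth terms have absolute value at most $1$, whereas $|Y_0(Y_0-1)|_2=4$. Hence $|A|_2=4$. ∎

## III. Analysis of solutions

The members with $q\le0$ are hypergeometric and were solved in Ref. [1], since $V_{-2,-2}$ differs from $V_{-2,0}$ by a constant. The first theorem covers all the others.

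**Theorem 1.** *For the solitonic mass with BDD ordering, real $V_0\ne0$ and even $q\ge2$, the closed-form bound states of the potentials (1) are exactly the following.*

*(i) The states $\psi=\sin\left[\frac{j\pi}2(1+\tanh x)\right]$, $j=1,2,\dots$. They occur for $(p,q)=(0,2)$ with $V_0=(j\pi/2)^2$ and $E=0$, and for $(2,2)$ with $V_0=-(j\pi/2)^2$ and $E=-V_0$.*

*(ii) For $(p,q)=(0,4)$ and $(4,4)$ with $V_0=(2N+5)^2$, $N=0,1,\dots$, the $\lfloor N/2\rfloor+1$ states with $N,N-2,\dots$ nodes. They are given by Eqs. (12) and (13) below.*

**Theorem 2.** *For the solitonic mass with any von Roos ordering, let $0\le p\le q$ and $q\ge6$. If there is a nonzero closed-form solution for some complex $E$ and $V_0\neq 0$, normalizable or not, then either*

*(a) $2\mu$ is an integer and $|2\mu|\ge q/2+1$, or*

*(b) $q$ is a multiple of $4$ and $|\mu^2|_2=4$.*

*In particular there is none for the BDD, Zhu–Kroemer, Li–Kuhn and Gora–Williams orderings.*

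For rational $\mu^2$, the condition $|\mu^2|_2=4$ says that its reduced denominator is four times an odd number.

**Theorem 3.** *For a constant mass, $0\le p\le q$ and $q\ge8$, no bound state has closed form, whatever the real value of $V_0$.*

In Secs. III A, B and D the ordering is BDD, so $\mu^2=1$, $A=E$ and $B=0$. We write $\hat E$ for the value of $(t^2-1)r$ at $t=1$. It equals $E$ if $p<q$, and $E+V_0$ if $p=q$.

### A. The cases $(p,q)=(0,2)$ and $(2,2)$

Here $d=0$, so only alternative (II) of Lemma 1 is possible. Equation (7) forces $F=1$, and Eq. (8) then shows that $r$ is constant. Hence $\hat E=0$, with $r=-V_0$ for $p=0$ and $r=V_0$ for $p=2$. The conditions $\psi(\pm1)=0$ give exactly the states of Theorem 1(i).

### B. The cases $(p,q)=(0,4)$, $(2,4)$ and $(4,4)$

Now $d=1$, and (II) is impossible because it requires $2\mu\ge3$. In (I) we have $\kappa=0$ or $1$. Thus $w$ is $e^{\lambda t^2/2}$ times a polynomial, and the degree $M$ of that polynomial satisfies

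$$M+\tfrac12=L=-\lambda b/2 .$$

For $(2,4)$ we have $b=0$, and this equation has no solution. The truncation sought in Ref. [1] therefore does not exist.

For $(0,4)$ and $(4,4)$ put $\omega=2M+1$. Then $V_0=\omega^2$, with $\lambda=-\omega$ for $(0,4)$ and $\lambda=+\omega$ for $(4,4)$. In both cases

$$r=\lambda^2t^2+\lambda\omega+\frac{\hat E}{t^2-1}.$$

#### 1. Elementary states

Let $\hat E\ne0$. Since $w$ is entire and $r$ has poles at $\pm1$, $w$ vanishes there and is the bound state. Writing $M=N+2$, we obtain

$$\psi=\mathrm{sech}^2x\;e^{\frac\lambda2\tanh^2x}\,S(\tanh x),\qquad\lambda=\begin{cases}-(2N+5),&p=0,\\+(2N+5),&p=4,\end{cases}\tag{12}$$

where $S$ is a polynomial of degree $N$ and parity $(-1)^N$. Substitution gives $\mathcal LS=\hat ES$, where

$$\mathcal L\,t^j=2\lambda(j-N)\,t^{j+2}+\big[(j+1)(j+2)+2\lambda(N+2-j)\big]t^j-j(j-1)\,t^{j-2}.\tag{13}$$

Conversely, $\mathcal L$ preserves the span of $t^N,t^{N-2},\dots$. This is the familiar mechanism of quasi-exact solvability [16], here truncating the series of Ref. [3].

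The Hamiltonian is symmetric on the corresponding space of functions (12), so it has $\lfloor N/2\rfloor+1$ independent eigenstates there. Each has parity $(-1)^N$ and at most $N$ nodes. By the oscillation theorem they are the states with $N,N-2,\dots$ nodes. The first energies follow directly from Eq. (13).

| $N$ | $V_0$ | $E$ for $(0,4)$ | $E$ for $(4,4)$ |
|---|---|---|---|
| 0 | 25 | $-18$ | $-3$ |
| 1 | 49 | $-22$ | $-15$ |
| 2 | 81 | $-47\pm\sqrt{457}$ | $-20\pm\sqrt{241}$ |

#### 2. Absence of states with $\hat E=0$

When $\hat E=0$, a bound state could be a second solution, obtained from $w$ by a quadrature. For $(4,4)$ there is none, because $r=V_0(t^2+1)>0$.

For $(0,4)$ the equation is $\psi''+\omega^2(1-t^2)\psi=0$. Suppose that $\psi(\pm1)=0$ and that $\psi$ has $n$ zeros in $(-1,1)$. The solution $w$ is a Hermite function with $M$ real zeros. It has none with $|t|\ge1$, since it decays and $w''/w>0$ for $|t|>1$. Sturm's separation theorem gives $M\ge n+1$, so $\omega\ge2n+3$.

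Now let

$$f=(1-t^2)^{-1/4},\qquad g=f\,\sin\Big(\omega\int_{-1}^t\sqrt{1-\tau^2}\,d\tau\Big).$$

Then $g''+\omega^2(1-t^2)g=(f''/f)\,g$, with $f''/f>0$. Both $g$ and $g'$ tend to zero at $t=-1$. The total phase $\omega\pi/2$ exceeds $(n+1)\pi$, so $g$ has at least $n+1$ complete nodal intervals in $[-1,1)$. By Sturm's comparison theorem, $\psi$ vanishes inside each of them. This is a contradiction.

### C. The cases $q\ge6$, $p\ge0$

We now allow any ordering. Alternative (II) of Lemma 1 gives $2\mu=q/2+1+N$, which is condition (a). Alternative (I) requires $d=q/2-1$ to be odd. Then $4$ divides $q$ and $d\ge3$, so Lemma 2 gives condition (b). The values $\mu^2=1,0,-1$ satisfy neither. This proves Theorem 2, and also Theorem 1 for these members.

Neither exception can be dropped.

- For $p=0$, $\mu=(q+2)/4$ and $A=b(b+2)/4$, the functions $R^{-1/4}\exp(\pm\lambda\int\sqrt R\,dt)$ are exact solutions. This realizes (a).
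- The Mustafa–Mazharimousavi ordering [10], $\alpha=\gamma=-\frac14$, has $\mu^2=\frac14$. For $(p,q)=(4,8)$ and $V_0=1024$, substitution shows that
$$\psi=t\,(1-t^2)^{3/4}\,e^{8t^2(1-t^2)}$$
is a bound state with $E=-44$. This realizes (b), while (a) fails.

### D. The case $p=-2$

Here

$$r=-V_0\frac{(1-t^2)^{q/2}}{t^2}+\frac E{t^2-1},\qquad \lambda^2=(-1)^kV_0,\qquad s(s-1)=-V_0 .$$

Let $\psi\sim t^s$ be a bound state. We first show that $E\ne0$. If $E=0$ and $V_0<0$, then $\psi$ is convex and increasing. If $E=0$ and $V_0>0$, then

$$\left(t^s\psi'-st^{s-1}\psi\right)'=V_0\,t^{s-2}\left[1-(1-t^2)^{q/2}\right]\psi ,$$

and the expression being differentiated vanishes at $t=0$. So $\psi/t^s$ increases. In both cases $\psi(1)\ne0$, which is not allowed.

Since $E\ne0$, the second solution at $t=1$ contains a logarithm. Hence $\psi'/\psi$ is the only solution of Eq. (4) that is finitely branched there. If $\psi$ has closed form, Eq. (4) has an algebraic solution. This solution and all its conjugates must equal $\psi'/\psi$, which is therefore rational.

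It is also odd, because $\psi$ is $t^s$ times an even series. By Eq. (5), $d$ is then odd. Thus $q=4\ell$, $b=2\ell$, $c_\ell=(-1)^\ell$ and $\lambda^2=s(s-1)$.

The residue of $\psi'/\psi$ at the origin is $s$, and all its other finite residues equal $1$. Comparing their sum with the coefficient of $1/t$ in Eq. (5) shows that $\lambda$ is real with $|\lambda|\ge s+d/2$. This contradicts $\lambda^2=s(s-1)<s^2$, and completes the proof of Theorem 1.

### E. The constant-mass case

Let $p\ge0$ and $q\ge8$, so that $A=0$ and $d\ge2$. A bound state $u$ has definite parity and $\mu>0$, and it equals $(1-t^2)^{(1+\mu)/2}$ times an entire function. Suppose that it has closed form.

Alternative (I) of Lemma 1 would give $|A|_2=4$ by Lemma 2, which is impossible. So (II) holds, and $2\mu$ is an integer.

#### 1. Integer $\mu$

The functions $y_\pm$ are rational. Since (I) fails, $d$ is even. As $F$ has exponent $1-\mu$ at $t=\pm1$, both $w_\pm$ have the lower exponent at both points. We may therefore take

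$$w_+=(1-t^2)^{(1-\mu)/2}\,e^{Q(t)}S(t),\qquad w_-(t)=w_+(-t),\qquad Q=\lambda\sum_{j=0}^{d/2}\frac{c_j\,t^{d+1-2j}}{d+1-2j}.$$

Here $S$ is a polynomial of degree $\mu-1-d/2$ with $S(\pm1)\ne0$. By parity, $u$ is proportional to $w_+\pm w_-$. Its behavior at $t=1$ then requires

$$e^{2Q(1)}=\mp\,S(-1)/S(1).\tag{14}$$

The polynomial $S$ is unique up to a factor and solves a linear system over $\mathbb Q[\lambda]$. We can thus choose its coefficients in $\mathbb Q[\lambda]$.

Suppose that $\lambda$ is transcendental. Then the equation for $S$ holds identically in $\lambda$. Divide $S$ by the largest possible power of $\lambda$ and set $\lambda=0$. This gives a nonzero solution of $w''=(\mu^2-1)w/(t^2-1)^2$ that is $O(t^{-d/2})$ at infinity. But every nonzero solution of that equation behaves like $1$ or $t$. So $\lambda$ is algebraic, and so is the right side of Eq. (14).

On the other hand, $Q(1)/\lambda$ is a nonzero rational number:

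- For odd $b$, the last term of the sum dominates 2-adically.
- For $b=-2$, all the terms are positive.
- For even $b\ge0$, the sum equals $\int_0^1t^a(t^2-1)^{b/2}\,dt$.

By the Hermite–Lindemann theorem [17], the exponential of a nonzero algebraic number is transcendental. This contradicts Eq. (14).

#### 2. Half-odd $\mu$

A loop around $t=1$ changes the sign of $F$ and so exchanges $y_+$ and $y_-$. It leaves $u'/u$ unchanged, so $u$ is proportional to neither of $w_\pm$.

If $\epsilon=1$, then $y_\pm$ are odd near $t=0$. The solutions $w_\pm$ are then the even and the odd solution, and $u$ would be one of them. Hence $\epsilon=0$, and $d=2\mu-2-2n$ is odd.

Continuation around a large circle multiplies $w_\pm$ by $e^{2\pi i(\pm L-d/2)}$. It also multiplies $u$ by a constant. The two multipliers must therefore agree, so

$$2L\in\mathbb Z.\tag{15}$$

Fix $1<\rho<2$ and put

$$\Lambda=|2\lambda|_2^2,\qquad h=\frac{tF'}F=(2-2\mu)\frac{\xi}{\xi-1}+2\,\frac{\theta P}P .$$

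Since $2-2\mu$ is odd, $\|h\|_\rho=1$. Also $|4B|_2\le\max(1,\Lambda)$, and $\|F^2\|_\rho\ge\rho^{-d}$ because $P$ is monic.

The Riccati equation for $y_\pm$ gives

$$h^2-2h+4\theta h=4\lambda^2\xi R+\frac{4B\xi}{(\xi-1)^2}-\frac{4\lambda^2\xi}{F^2}.$$

The left side has norm $1$. The right side has norm at most $\max(\Lambda\rho^{d+1},1/\rho)$. Letting $\rho\to1$, we find

$$\Lambda\ge1 .\tag{16}$$

If $b$ is odd, Eq. (15) gives $|2\lambda|_2\le1/|c_\ell|_2<1$, contradicting Eq. (16).

If $b$ is even, then $a$ is odd. Using $2-2\mu+d=-2n$, Eq. (8) becomes

$$\frac{t^3F'''}F=4\lambda^2\xi R\left(-2n-\frac{2n+a}{\xi-1}+2\,\frac{\theta P}P\right)+\frac{4B\xi}{(\xi-1)^2}\left(h-\frac{2\xi}{\xi-1}\right).$$

The left side is a polynomial in $h$, $\theta h$ and $\theta^2h$ with integer coefficients, so its norm is at most $1$. The first bracket has norm exactly $1/\rho$, because $2n+a$ is odd and $\rho<2$. Therefore

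$$\Lambda\rho^d\le\max(1,\Lambda/\rho).$$

This also contradicts Eq. (16), and Theorem 3 is proved.

## IV. Final remarks

We have classified the closed-form bound states of the solitonic-mass model of Ref. [1] over the whole hyperbolic family. Beyond the hypergeometric members, they exist only for four potentials, at explicit couplings. The $\mathrm{sech}^4x$ and $\tanh^4x$ potentials have arbitrarily many elementary levels at the couplings $(2N+5)^2$, whereas the $(2,4)$ double well has none. The last value of $q$ admitting a closed-form bound state is $4$ for this model. For a constant mass and $p\ge0$ it is $6$, attained by Downing's solutions [2].

The odd members mentioned at the end of Ref. [1] add nothing for the BDD operator. If $1\le p\le q$ are odd, then $r$ behaves like the odd power $t^{q-2}$, so Eq. (4) has no rational solution. A quadratic solution would make $F^2$ a rational function of odd degree $2-q$. This is impossible, because the exponents at $\pm1$ are integers and $F^2$ has even order at every finite point.

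We have not classified the solutions for the exceptional orderings (a) and (b) of Theorem 2, nor the constant-mass members with $q=4,6$. The $(4,8)$ example of Sec. III C shows that the first of these problems has nontrivial solutions.
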